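\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{notat}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\mni}{\medskip\noindent}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mc}{\mathcal}
\newcommand{\OO}{\mc{O}}
\DeclareMathOperator{\SP}{Spec}

\title[The local-global principle for weak approximation]
{A short proof of the Roth--Starr local-global principle for weak
approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Roth and Starr, if a comb-like curve in a separably
rationally connected fibration deforms formally locally to sections
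with prescribed jets, then it does so globally once enough very free
teeth are attached.  We give a short, elementary proof.  Translations
of an ambient projective space take the place of the stack of
pseudo-ideal sheaves.
\end{abstract}

\maketitle

\section{Statement of results} \label{sec-intro}

\mni
Throughout, $\pi:X\to B$ is a surjective morphism from a projective
scheme to a smooth, connected, projective curve.  The ground field $k$
is algebraically closed, of any characteristic.  The normality
hypotheses of \cite{RS} will not be needed.

\begin{notat}
Put $R=k[[t]]$, $R_m=R/(t^{m+1})$ and $L=k((t))$.  For a closed point
$b$ of $B$, write $\OO_b$ for the completed local ring and $K_b$ for
its fraction field, and put
$$
A_b=\OO_b[[t]] \ \subset\ \Lambda_b=K_b[[t]].
$$
Thus $A_b$ is the completed local ring of $B_R$ at $(b,0)$.  A ring as
subscript denotes base change: over $k$ for $R$, $R_m$ and $L$, and
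over $B$ for $\OO_b$-algebras.
\end{notat}

\begin{defn}[{\cite[Definitions 1.2 and 1.4]{RS}}] \label{defn-comb}
Given a section $s$ of $\pi$, a \emph{comb-like curve with handle $s$}
is a connected, regularly immersed, closed curve $C\subset X$ whose
fiber over the generic point $\eta$ of $B$ is the reduced point
$s(\eta)$.

\mni
Fix an effective divisor $E$ on $B$ and a $B$-morphism $s_E:E\to X$.
Let $B'$ be the spectrum of the semilocal ring of $B$ along $E$, resp.\
of its Henselization, of its completion.  We say that $C$
\emph{deforms to section curves agreeing with $s_E$ Zariski locally},
resp.\ \emph{\'etale locally}, \emph{formally locally}, if for some
DVR $R'$ with coefficient field $k$ there is an $R'$-flat closed
subscheme
$$
\mc{C}\subset \SP R'\times_k B'\times_B X
$$
whose closed fiber is $B'\times_B C$ and whose generic fiber is the
image of a section restricting to $s_E$ over $E$.
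\end{defn}

\begin{defn} \label{defn-teeth}
A \emph{very free curve} in a geometric fiber of $\pi$ is a nonconstant
morphism $f$ from $\PP^1$ to that fiber, with image in the smooth locus
of $\pi$ and with $f^*T_{X/B}$ ample.  It is a \emph{tooth} at
$p\in B(k)$ if $f(0)=s(p)$ and $df_0\neq 0$.  Its \emph{direction} is
the line $\ell=\operatorname{Im}(df_0)$ in $s^*T_{X/B}|_p$.

\mni
To \emph{attach} teeth $f_1,\dots,f_r$ to $C$, at distinct points $p_i$
near which $C$ equals $s(B)$, is to glue $r$ copies of $\PP^1$ to $C$ by
identifying $0$ with $s(p_i)$.  The result is a morphism $C'\to X$.  It
is a closed immersion when the teeth are embeddings.  We allow other
teeth in order to cover relative dimension $2$.  The teeth are
\emph{general} if $(p_i,\ell_i)_{i\le r}$ lies in a suitable dense open
subset of the variety of such $r$-tuples.
\end{defn}

\begin{thm}[{Roth--Starr, \cite[Theorem 1.6]{RS}}] \label{thm-main}
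Suppose that $s$ meets a very free curve in the geometric generic fiber
of $\pi$.  If a comb-like curve $C$ with handle $s$ deforms to section
curves agreeing with $s_E$ \'etale locally or formally locally, then it
does so Zariski locally.

\mni
More precisely, form $C'$ by attaching sufficiently many general teeth
to $C$.  There are a flat, projective $R$-scheme $Z$, an $R$-morphism
$\mu:Z\to X_R$, and a Zariski open neighborhood $U$ of $E$ in $B$ such
that
\begin{enumerate}
\item[(i)] the closed fiber of $\mu$ is $C'\to X$;
\item[(ii)] $\mu$ is a closed immersion over the complement in $B_R$ of
the points $(p_i,0)$, and everywhere if the teeth are embeddings;
\item[(iii)] the generic fiber $Z_L$ is a geometrically connected
comb-like curve in $X_L$, and over $U_L$ it is a section agreeing with
$s_E$.
\end{enumerate}
\end{thm}

\begin{cor} \label{cor-main}
There is a flat deformation of $C'\to X$ over a smooth pointed
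$k$-curve in which every other member is a comb-like curve, equal over
$U$ to a section agreeing with $s_E$.  In particular, $s_E$ extends to a
section of $\pi$.
\end{cor}

\mni
The theorem was motivated by the weak approximation conjecture of
Hassett and Tschinkel \cite{HT}.  Roth and Starr construct an algebraic
stack of pseudo-ideal sheaves on a thickened fiber, map the Hilbert
scheme of $X$ to it, and develop an obstruction theory for that map.
Their later manuscript \cite{RS2} also rests on pseudo-ideal sheaves.
Recent preprints obtain sections with prescribed jets over $\mathbb{C}$
by analytic methods \cite{DGX,Wu}, and a proof of weak approximation for
separably rationally connected varieties by Starr and Tian is announced
in \cite[Remark 2.3]{CT}.  Those statements concern the existence of
sections, whereas Theorem~\ref{thm-main} deforms a given curve.  We use
none of them.

\mni
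We deduce Theorem~\ref{thm-main} from a statement in which neither jets
nor regular immersions appear.

\begin{defn}
A \emph{local deformation at $b$} of a closed subscheme $C\subset X$ is
an $R$-flat closed subscheme of $X_{A_b}$ whose reduction modulo $t$ is
$C_{\OO_b}$.
\end{defn}

\begin{thm} \label{thm-glue}
Let $s$ be as in Theorem~\ref{thm-main}.  Let $\Delta$ be a nonzero
effective divisor on $B$, with complement $B^\circ$, such that $\pi$ is
smooth along $s(B^\circ)$.  Let $C\subset X$ be a closed subscheme
equal to $s(B^\circ)$ over $B^\circ$, and let $Z_b$ be a local
deformation of $C$ at $b$ for each $b\in\Delta$.  Form $C'\subset X$ by
attaching sufficiently many general embedded teeth.  Then $C'$ is the
closed fiber of an $R$-flat closed subscheme $Z\subset X_R$ with the
following properties.
\begin{enumerate}
\item[(a)] For $b\in\Delta$, the schemes $Z\times_{B_R}\SP A_b$ and
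$Z_b$ are isomorphic over $A_b$, and they have the same
scheme-theoretic intersection with the inverse image of $\Delta$.
\item[(b)] The morphism $Z\to B_R$ is an isomorphism over the local
ring of each point of $B_L$ which specializes into $B^\circ$.
\end{enumerate}
\end{thm}

\mni
The vertical components of $C$ may have obstructed deformations, so we
do no deformation theory on them.  We keep the given family $Z_b$ and
only move it, by a translation of projective space.  If the translation
is small and the moved handle stays in $X$, then the whole moved family
stays in $X$ (Section~\ref{sec-local}).  Over $B^\circ$ the curve $C'$
is nodal, and the teeth let us deform it so that its handle comes close
to that of $Z_b$ (Section~\ref{sec-teeth}).  A translation then makes
the two families match exactly, and they glue
(Section~\ref{sec-proofs}).

\mni
Several ingredients are borrowed.  Combs are due to Koll\'ar, Miyaoka
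and Mori \cite{KMM}.  The use of general teeth to kill $H^1$ and to
smooth nodes is that of Graber, Harris and Starr \cite[\S2]{GHS}, on
which \cite{RS} also relies.  The estimate in
Proposition~\ref{prop-translate} is Newton's lemma, with a denominator
depending on $t$ as in Drinfeld's proof of the Grinberg--Kazhdan theorem
\cite{Dr}.  The gluing is an easy case of formal patching, cf.\
\cite{BL}, and an auxiliary factor $\PP^1$ is already used in \cite{RS}.
What we need of these is proved below.  Beyond general scheme theory, we
rely only on Serre duality on $B$, the existence of Hilbert schemes, and
the textbook fact recalled in Section~\ref{sec-teeth}.

\section{Translating local deformations} \label{sec-local}

\mni
This section and the next keep the hypotheses of
Theorem~\ref{thm-glue}.

\begin{notat} \label{notat-coords}
Embed $X$ in $\PP^n_B$, with homogeneous coordinates $Y_0,\dots,Y_n$
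such that $Y_0\neq0$ at $s(\eta)$, and put $y_i=Y_i/Y_0$.  Let $d$ be
the relative dimension of $\pi$ at the smooth point $s(\eta)$.  By the
Jacobian criterion we can split the coordinates as $y=(y',y'')$, with
$y'$ of length $d$, and find polynomials $F=(F_1,\dots,F_{n-d})$ over
$k(B)$ which vanish on the generic fiber of $\pi$ and have
$\partial F/\partial y''$ invertible at $s(\eta)$.

\mni
A \emph{lift of $s$ at $b$} is a $B$-morphism $\tau:\SP\Lambda_b\to X$
which reduces to $s$ modulo $t$.  Since $\Lambda_b$ is local, it has
coordinates $y(\tau)\in\Lambda_b^n$.
\end{notat}

\mni
Fix $b\in\Delta$, drop it from the notation for the rings, and let
$e\in\OO$ be an equation of $\Delta$.  The localization $A_{(t)}$ is a
DVR with completion $\Lambda$.  Over this DVR, $Z_b$ is proper and flat,
and its closed fiber is a single rational point.  Hence it is finite
and free of rank one, i.e., it is a section $\sigma$.  We call $\sigma$
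the \emph{handle} of $Z_b$.  It gives a lift of $s$ with
$y(\sigma)\in A_{(t)}^n$.

\begin{prop} \label{prop-translate}
There is an element $g\in A\setminus tA$ with the following property.
Every lift $\tau$ of $s$ satisfying
$$
y'(\tau)-y'(\sigma)\in g^2A^d
$$
is the handle of a local deformation $Z_b^\tau$ of $C$ which is
isomorphic to $Z_b$ over $A$ and equal to $Z_b$ modulo $e$.
\end{prop}

\begin{proof}
Expand $F(y(\sigma)+v)$ in powers of $v=(v',v'')$ and multiply by the
inverse of $J=(\partial F/\partial y'')(\sigma)$.  The equations
$F(y(\sigma)+v)=0$ become
\begin{equation} \label{eq-taylor}
v''=\lambda(v')+q(v),
\end{equation}
where $\lambda$ is linear, $q$ is polynomial with no terms of degree
less than $2$, and both have coefficients in $A_{(t)}$.  Let $\mc{T}$
be the kernel of $\OO_{Z_b}\to\OO_{Z_b}\otimes_A A_{(t)}$.  It is a
coherent ideal on a Noetherian scheme.  So we can choose
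$g\in eA\setminus tA$ which annihilates $\mc{T}$ and clears the
denominators of $\lambda$ and $q$.  Then
\begin{equation} \label{eq-torsion}
\mc{T}\cap g\OO_{Z_b}=0,
\end{equation}
because $gh\in\mc{T}$ implies $h\in\mc{T}$, and hence $gh=0$.

\mni
Given $\tau$, put $v=y(\tau)-y(\sigma)$.  We claim that $v\in tgA^n$.
As $g$ is a unit of $\Lambda$, we may write $v=gu$ with
$u\in t\Lambda^n$.  By hypothesis $u'\in gA^d$, and \eqref{eq-taylor}
gives
$$
u''=\lambda(u')+g^{-1}q(gu).
$$
The first term has entries in $A$.  The second is a polynomial in $u$
over $A$ with no terms of degree less than $2$.  Its coefficient of
$t^m$ is therefore a polynomial over $\OO$ in the coefficients of
$t,\dots,t^{m-1}$ in $u$.  By induction on $m$, all coefficients of $u$
lie in $\OO$.  This proves the claim.

\mni
Translation by $v$ is thus an automorphism of $\PP^n_A$,
$$
\phi:[Y_0:Y_1:\dots:Y_n]\mapsto[Y_0:Y_1+v_1Y_0:\dots:Y_n+v_nY_0].
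$$
It carries $\sigma$ to $\tau$, and it is the identity modulo $tg$, hence
modulo $t$ and modulo $e$.  So $Z_b^\tau=\phi(Z_b)$ has all the required
properties, provided that it lies in $X_A$.  Pull back the ideal of
$X_A$ by $\phi|_{Z_b}$.  The resulting ideal lies in $g\OO_{Z_b}$,
because $\phi$ is the identity modulo $g$ and $Z_b\subset X_A$.  It lies
in $\mc{T}$, because $\phi(\sigma)=\tau$ is a point of $X$.  By
\eqref{eq-torsion} it is zero.
\end{proof}

\section{Deforming the handle and its teeth} \label{sec-teeth}

\mni
First we check that there are enough teeth.

\begin{lem}
A general pair $(p,\ell)$ is the point and direction of a tooth.
\end{lem}

\begin{proof}
The scheme of very free curves $f$ in fibers over $B^\circ$ with
$f(0)\in s(B^\circ)$ is nonempty by hypothesis.  The morphism
$f\mapsto df_0$ from this scheme to the total space of $s^*T_{X/B}$ is
smooth, since the obstructions to deforming $f$ with prescribed first
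jet at $0$ lie in $H^1(\PP^1,f^*T_{X/B}(-2))=0$.  So its image is open
and dense.
\end{proof}

\mni
We use the following standard fact \cite[Theorems 6.2 and 9.2]{Ha}.
Let $W_0$ be a local complete intersection in a smooth $k$-scheme,
neither assumed proper, with normal bundle $N$.  If $H^1(W_0,N)=0$, then
every flat embedded deformation of $W_0$ over $R_{m-1}$ extends over
$R_m$, and the extensions form a torsor under $H^0(W_0,N)$.

\mni
We apply it to the nodal curve $W_0=C'\cap\pi^{-1}(B^\circ)$, which lies
in the smooth locus of $\pi$.  A flat deformation $W_m$ of $W_0$ over
$R_m$ becomes a section $\tau_{b,m}$ after base change to
$K_b\otimes_k R_m$.  So a compatible sequence $(W_m)_{m\ge0}$ determines
a lift $\tau_b$ of $s$ at each $b\in\Delta$.

\begin{prop} \label{prop-teeth}
For each $b\in\Delta$, let $\sigma_b$ be a lift of $s$ and let
$g_b\in A_b\setminus tA_b$.  If $C'$ has sufficiently many general
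embedded teeth, then there is a compatible sequence $(W_m)$ such that
$W_1$ smooths every node of $W_0$ to first order and
$$
y'(\tau_b)-y'(\sigma_b)\in g_b^2A_b^d\qquad\text{for all } b\in\Delta.
$$
\end{prop}

\begin{proof}
Let $\bar g_b\in\OO_b$ be the constant term of $g_b$.  The
differentials $dy'$ identify $s^*T_{X/B}\otimes K_b$ with $K_b^d$.
Extend $s^*T_{X/B}|_{B^\circ}$ to a vector bundle $V$ on $B$ by taking
the lattice $\bar g_b^2\OO_b^d$ at each $b\in\Delta$.  Let
$V'\supset V$ be the bundle whose sections may have a simple pole at
each $p_i$ in the direction $\ell_i$.

\mni
By Serre duality, $H^1(B,V')$ is dual to the space of sections of
$V^\vee\otimes\omega_B$ which annihilate every $\ell_i$.  Each new
general pair $(p_i,\ell_i)$ lowers the dimension of this space, until it
is zero.  Take $r>h^1(B,V)$ general teeth.  Then $H^1(B,V')=0$, and this
remains true if any one pair is omitted.  The first vanishing shows that
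\begin{equation} \label{eq-onto}
dy':H^0(B^\circ,V')\longrightarrow
\bigoplus_{b\in\Delta}K_b^d/\bar g_b^2\OO_b^d
\end{equation}
is surjective.  The second shows that its kernel $H^0(B,V')$ contains,
for each $i$, a section with a pole at $p_i$.

\mni
Next we compute $N$, as in \cite[Lemma 2.6]{GHS}.  At the node $s(p_i)$
choose coordinates $z,x_1,\dots,x_d$ on $X$, with $z$ a coordinate on
$B$, in which the handle is $\{x=0\}$ and the tooth $C_i$ is the
$x_1$-axis.  A local section $(a_1,\dots,a_d)$ of $N$ corresponds to the
first-order deformation
\begin{equation} \label{eq-node}
zx_1=ta_1,\quad x_2=ta_2,\quad\dots,\quad x_d=ta_d.
\end{equation}
This moves the handle by the vector $(a_1/z,a_2,\dots,a_d)$.  Hence
$N|_{s(B^\circ)}=V'|_{B^\circ}$, and the node is smoothed, meaning that
$a_1$ is a unit, exactly when this vector has a pole.  We get an exact
sequence
$$
0\to\bigoplus_i N|_{C_i}(-1)\to N\to V'|_{B^\circ}\to0.
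$$
The bundle $T_X|_{C_i}$ is an extension of $\OO_{C_i}$ by an ample
bundle, and it maps generically onto $N|_{C_i}$.  Thus
$H^1(C_i,N|_{C_i}(-1))=0$.  Since $B^\circ$ is affine, it follows that
$H^1(W_0,N)=0$ and that $H^0(W_0,N)$ surjects onto $H^0(B^\circ,V')$.

\mni
Now we choose the $W_m$ inductively, so that every coefficient of
$$
w_{b,m}=g_b^{-2}\bigl(y'(\tau_{b,m})-y'(\sigma_b)\bigr)
\in(K_b\otimes_k R_m)^d
$$
lies in $\OO_b^d$.  We have $w_{b,0}=0$.  Given $W_{m-1}$, take any
extension $W_m$.  Changing it by $\nu\in H^0(W_0,N)$ adds
$t^m\bar g_b^{-2}dy'(\nu)$ to $w_{b,m}$.  As \eqref{eq-onto} is
surjective, some $\nu$ puts the coefficient of $t^m$ in $\OO_b^d$ for
all $b$ at once.  We may still add to $\nu$ a lift of any element of
$H^0(B,V')$.  When $m=1$ we add a general one, and then $W_1$ smooths
every node.
\end{proof}

\section{Proofs of the theorems} \label{sec-proofs}

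\begin{proof}[Proof of Theorem~\ref{thm-glue}]
Apply Proposition~\ref{prop-teeth} to the handles $\sigma_b$ of the
$Z_b$ and to the elements $g_b$ of Proposition~\ref{prop-translate}.  We
obtain deformations $W_m$ over $B^\circ$ and local deformations
$Z_b^{\tau_b}$.  Let $\widehat Z_m$ be the disjoint union of the
reductions of the $Z_b^{\tau_b}$ modulo $t^{m+1}$.  By construction,
$W_m$ and $\widehat Z_m$ coincide over each $K_b$.

\mni
We glue them as follows.  For $a\gg0$, the argument for
\eqref{eq-torsion} shows that $\widehat Z_m$ is the scheme-theoretic
union of the closure of its part over the fields $K_b$ and of its part
over the divisor $a\Delta$.  The latter part is also a closed subscheme
of $X_{R_m}$.  Let $Z^{(m)}\subset X_{R_m}$ be its union with the
scheme-theoretic closure of $W_m$.  Closures and finite unions commute
with flat base change.  So the pullback of $Z^{(m)}$ along the
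faithfully flat morphism
$$
B^\circ\sqcup\coprod_{b\in\Delta}\SP\OO_b\longrightarrow B
$$
is $W_m\sqcup\widehat Z_m$.  It follows that $Z^{(m)}$ is $R_m$-flat,
that it reduces to $Z^{(m-1)}$, and that $Z^{(0)}=C'$.  These compatible
points of the Hilbert scheme of $X$ define an $R$-point, i.e., an
$R$-flat closed subscheme $Z\subset X_R$.  Its base change to $A_b$
agrees with $Z_b^{\tau_b}$ modulo every power of $t$.  Since $t$
vanishes at all closed points of $X_{A_b}$, the two are equal by Krull's
intersection theorem.  This proves (a).

\mni
For (b), let $P$ be the spectrum of the local ring of $B_R$ at $(p,0)$,
where $p\in B^\circ(k)$, and put $Z_P=Z\times_{B_R}P$.  The closed fiber
of $Z_P\to P$ is a point or a tooth.  Along it $Z_P$ is regular: at a
node this follows from \eqref{eq-node} with $a_1$ a unit, and elsewhere
$Z$ is smooth over $R$.  Being proper over $P$, the scheme $Z_P$ is
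therefore regular and connected, hence integral.  Over the DVR at the
prime $(t)$ it is a section, as in Section~\ref{sec-local}.  Thus
$Z_P\to P$ is proper and birational.  As $P$ is regular of dimension
$2$, it is an isomorphism away from the closed point of $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Choose a nonzero divisor $\Delta\ge E$ outside of which $C$ equals
$s(B)$ and $\pi$ is smooth along $s$.  Put
$U=B^\circ\cup\operatorname{Supp}(E)$.  For $b\notin U$, let $Z_b$ be
the constant deformation $C_{A_b}$.  For $b\in E$, identify the
completion of $R'$ with $R$, and let $Z_b$ be the pullback to $A_b$ of
the given \'etale local or formal local family $\mc{C}$.  Its reduction
modulo $t^{m+1}$ is $R_m$-flat for every $m$, so it is $R$-flat by the
local criterion of flatness.  Over $A_b[1/t]$ it is a section agreeing
with $s_E$.

\mni
We apply Theorem~\ref{thm-glue} in $X\times\PP^1$, to $C\times\{0\}$ and
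the $Z_b\times\{0\}$.  As teeth we take the graphs
$x\mapsto(f_i(x),c_ix)$ with $c_i\in k^\times$.  They are embedded and
very free.  As $c_i$ varies, their directions fill out a dense subset of
the lines projecting onto $\ell_i$.  So if the $f_i$ are general, the
graphs are general for suitable $c_i$.  We obtain
$Z\subset(X\times\PP^1)_R$.  Let $\mu$ be its projection to $X_R$.  Then
(i) holds.

\mni
The morphism $Z\to B_R$ is an isomorphism over $U_L$.  At points
specializing into $B^\circ$ this is (b).  At points specializing to
$b\in\Delta$ it follows from (a), from the choice of $Z_b$, and from the
faithful flatness of completion.  Again by (a), the resulting section
restricts to $(s_E,0)$ over $E$, and the fiber of $Z_L$ over each
$b\notin U$ is the base change of $C_b\times\{0\}$, where
$C_b=C\cap\pi^{-1}(b)$.

\mni
Hence $\mu$ is a closed immersion on the fiber over every point of
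$B_R$, except for those $(p_i,0)$ where $f_i$ is not an embedding.
Since $\mu$ is proper, (ii) follows.

\mni
For (iii), it remains to see that $Z_L$ is geometrically connected and
regularly immersed.  Each $C_b$ is connected, because a connected
component missing $s(b)$ would be open and closed in $C$.  So $Z_L$
consists of a section and finitely many geometrically connected fibers
meeting it.  Next, at a point of $C'$ over $\Delta$, lift a regular
sequence generating the ideal of $C$ to the ideal of $\mu(Z)$.  By
flatness the lifts generate that ideal and form a regular sequence.  So
$\mu$ is a regular immersion near such a point.  Any point of $Z_L$
which does not specialize to one of these specializes to a point over
$B^\circ$.  Near it, $Z_L$ is a section through the smooth locus of
$\pi$, and so is regularly immersed.

\mni
Finally, the restriction of $\mu$ to the semilocal ring of $B$ along $E$
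is the Zariski local deformation required by
Definition~\ref{defn-comb}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-main}]
The flat family $\mu:Z\to X_R$ is defined over a finitely generated
$k$-subalgebra $S\subset R$ containing $t$.  Its fiber at the $k$-point
$S\to R/(t)$ is $C'\to X$.  The properties in (iii) hold at the generic
point of $\SP S$, hence on a dense open subset.  Take an integral curve
through the $k$-point which meets this subset, normalize it, and discard
finitely many points.  A section over $U$ extends over $B$ because $\pi$
is proper.
\end{proof}

\mni
We close with two remarks which are not needed for the proofs.

\begin{rmk}
A single curve $C'$ works for all local deformations, and hence for all
$s_E$ to which Theorem~\ref{thm-main} applies.  The teeth depend only on
the $\bar g_b$, so it suffices to choose $\bar g$ in
Proposition~\ref{prop-translate} independently of $Z_b$.

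\mni
Scale $F$ to have coefficients in $\OO$.  Fix $a\ge\max_i\deg F_i$ such
that $X_\OO$ is cut out by forms of degree $a$ and
$H^1(C_\OO,\OO_{\PP^n}(a))=0$.  Then $M=H^0(Z_b,\OO_{\PP^n}(a))$ reduces
modulo $t$ to $\bar M=H^0(C_\OO,\OO_{\PP^n}(a))$.  Fix a generator of
the zeroth Fitting ideal of the torsion module $\bar M/\OO Y_0^a$, and
lift it to an element $h$ of the zeroth Fitting ideal of $M/AY_0^a$.
Then $hM\subset AY_0^a$, so $h$ clears the denominators of all Taylor
coefficients of $F$ at $\sigma$.  Hence $g=eh\det(hJ)$ clears those of
$\lambda$ and $q$, and $\bar g$ is independent of $Z_b$.  In place of
\eqref{eq-torsion}, note that if a form $G$ of degree $a$ vanishes on
$X_\OO$, then $(G\circ\phi)|_{Z_b}$ lies in $gM\subset AY_0^a$ and
vanishes on $\sigma$, so it is zero.
\end{rmk}

\begin{rmk}
We have used the deformation over all of $\OO_b$, and not only its
restriction to a thickened fiber $D$.  The argument in \cite{RS} passes
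through the smoothness at $[C']$ of the restriction map to pseudo-ideal
sheaves on $D$.  That statement, \cite[Proposition 4.2]{RS}, needs a
further hypothesis on the vertical components.

\mni
For example, let $X\to B=\PP^1$ be the blowing up of
$\PP^1\times\PP^1$ at a point over $b$, with exceptional curve $\Gamma$,
and let $s$ be a section meeting $\Gamma$.  Take $C=s(B)+3\Gamma$ and
$D=3\pi^{-1}(b)$.  However many fibers are attached as teeth,
$\mc{L}=\OO_X(C')$ has degree $-2$ on $\Gamma$, so $R^1\pi_*\mc{L}$ has
nonzero torsion at $b$.  Hence some section $w$ of $\mc{L}|_D$ does not
extend to a neighborhood of $D$.  Let $u$ be the equation of $C'$.
Since $H^1(X,\OO_X)=0$ and all functions on $D$ come from $B$, the
first-order deformation $(\mc{L}^{-1}|_D,\,u+\epsilon w)$ of the
pseudo-ideal sheaf is not induced by any deformation of $C'$.
\end{rmk}

\end{document}
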